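# Locally Hamiltonian graphs far from Hamiltonicity: degree three and the threshold 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Köhler constructed graphs of bounded degree $d$ that are $\delta$-locally Hamiltonian and $\varepsilon$-far from Hamiltonian, for some $d$ and small constants $\delta,\varepsilon$. We construct such graphs explicitly for $d=3$, every $\delta<1/3$ and every large order. Both limits are sharp: no such family exists for $d=2$, and for $\delta>1/3$ every large $\delta$-locally Hamiltonian graph is Hamiltonian. Each of our graphs has an explicit Hamiltonian twin from which it is perfectly indistinguishable by a linear number of queries. We also show that, as $d$ grows, the largest distance from Hamiltonicity of a locally Hamiltonian family is $(1-\Theta(1/d))n$.

## 1. Introduction

For a graph $G$ on $n\ge3$ vertices, let $h(G)$ be the least number of edges whose addition makes $G$ Hamiltonian. Let $\mathcal C_d$ be the class of graphs of maximum degree at most $d$. A graph $G\in\mathcal C_d$ is *$\varepsilon$-far from Hamiltonian* if $h(G)>\varepsilon dn$.

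Write $N[S]$ for the closed neighbourhood of $S\subseteq V(G)$. Call $S$ *extendable* if some Hamiltonian graph $H$ on $V(G)$ satisfies
$$N_H[S]=N_G[S]\qquad\text{and}\qquad H[N_G[S]]=G[N_G[S]].$$
Call $S$ *$d$-extendable* if $H$ can be chosen in $\mathcal C_d$. A graph $G\in\mathcal C_d$ is *$\delta$-locally Hamiltonian* if every set of at most $\delta n$ vertices is $d$-extendable. Up to renaming vertices, these are Definitions 3.1 and 3.2 of [AK]. *Explicit* means constructible in deterministic polynomial time.

### Previous results

The main theorem of Adler and Köhler [AK] gives an explicit infinite family in some $\mathcal C_d$ that is $\delta$-locally Hamiltonian and $\varepsilon$-far from Hamiltonian. From $D$-regular graphs of expansion ratio at least $1$, they obtain
$$d=D+3\ge6,\qquad \delta=\frac1{2(31D+6)}\le\frac1{198},\qquad \varepsilon=\frac1{8(D+3)^2(31D+6)}.$$
I know of no later improvement.

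Their theorem gives explicit hard instances for property testers with one-sided error, and they note that the argument does not cover two-sided error. A linear lower bound for two-sided testers was proved by Yoshida and Ito [YI], and later by Goldreich [G], using random instances. That approach goes back to Bogdanov, Obata and Trevisan [BOT].

### New results

**Theorem 1.** There are an absolute constant $C$ and a deterministic algorithm with the following property. Given integers $t\ge1$ and $n\ge Ct$, it constructs in time polynomial in $n$ two $n$-vertex graphs $G,G^0\in\mathcal C_3$ such that:

- **(a)** $h(G)\ge t$, and $G^0$ is Hamiltonian.
- **(b)** For every set $W$ of at least $Ct$ vertices, $G$ can be turned into a Hamiltonian graph in $\mathcal C_3$ by adding and deleting only edges with an end in $W$.
- **(c)** Every set of at most $n/3-Ct$ vertices of $G$ is $3$-extendable.
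- **(d)** Number the vertices of $G$, or of $G^0$, uniformly at random. Any adaptive randomised algorithm that asks for the neighbour sets of at most $t$ vertices has exactly the same output distribution in both cases.

Taking $t=\lfloor(1/3-\delta)n/C\rfloor$ gives the following.

**Corollary.** For every $0<\delta<1/3$ and all large $n$, there is an explicit $n$-vertex graph in $\mathcal C_3$ that is $\delta$-locally Hamiltonian and $\varepsilon$-far from Hamiltonian, where $\varepsilon=(1/3-\delta)/(4C)$.

The constant $1/3$ cannot be increased, whatever the degree.

**Theorem 2.** If every set of at most $\lfloor n/3\rfloor+1$ vertices of an $n$-vertex graph $G$ is extendable, then $G$ is Hamiltonian.

Together with the case $t=1$ of Theorem 1, this determines up to an additive constant the set size at which local Hamiltonicity forces Hamiltonicity.

Degree $3$ is also optimal. A large $\delta$-locally Hamiltonian graph in $\mathcal C_2$ is a disjoint union of cycles of length at least $\delta n$, so it has $h\le1/\delta$. Part (b) is optimal up to the value of $C$, because a repair at $W$ implies $h(G)\le2|W|$.

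With $t=\lfloor n/C\rfloor$, part (d) shows that the known two-sided linear lower bound already holds on the relabellings of one explicit pair of graphs.

Finally, we determine how large the distance can be. The guarantee in [AK] is $h=\Omega(n/d^2)$, while trivially $h\le n$.

**Theorem 3.** For every $d\ge32$ there are $\delta>0$ and an explicit infinite family of $\delta$-locally Hamiltonian graphs in $\mathcal C_d$ with
$$h(G)\ge\Big(1-\frac{20}{d+8}\Big)n .$$
Conversely, every $\delta$-locally Hamiltonian graph in $\mathcal C_d$ with $\delta n\ge1$ has $h(G)\le\big(1-\frac1{d+1}\big)n$.

We do not optimise $C$, and we do not decide whether a family far from Hamiltonian exists at the single value $\delta=1/3$.

### Method

For Theorem 1, we build a graph in which every 2-factor has many cycles, although for every large set $W$ some 2-factor has all its cycles passing through $W$. The many cycles come from the violated equations of a linear system. Layers of expanders then let us reroute them through $W$.

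The linear system comes from quantum LDPC codes, following Dinur, Filmus, Harsha and Tulsiani [DFHT] and Hopkins and Lin [HL]. The symmetry behind part (d) is the twisting idea of Cai, Fürer and Immerman [CFI]; see [AD] for its use in gap problems.

## 2. Proof of Theorem 2

Put $k=\lfloor n/3\rfloor+1$. Single vertices are extendable, so $G$ has minimum degree at least $2$. Choose $S$ with $|S|\le k$ so that $W=V(G)\setminus N[S]$ is as small as possible, and put $w=|W|$. If $w=0$, extendability says that $G$ is Hamiltonian. Suppose $w>0$.

Delete $W$ from a Hamiltonian cycle witnessing that $S$ is extendable. This leaves at most $w$ disjoint paths of $G$ covering $N[S]$. Add to them a maximal family of disjoint three-vertex paths in $G[W]$, say $j$ of them. Let $W'$ consist of the remaining $w-3j$ vertices. By maximality and the minimum degree, every vertex of $W'$ has a neighbour outside $W'$.

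Concatenate all these paths into one sequence and colour it $0,1,2,0,1,2,\dots$. The colour classes $D_0,D_1,D_2$ have size at most $\lceil n/3\rceil\le k$. Let $\mu(v)$ be the number of colours absent from $N[v]$. The sum of $\mu$ over any one path is at most $2$, and $\mu(v)\le2$ for $v\in W'$. Writing $u_i=|V(G)\setminus N[D_i]|$, we get
$$\sum_{i=0}^2\big(|D_i|+u_i\big)\le(n-w+3j)+2(w+j)+2(w-3j)\le n+3w .$$

Hence $|D_i|+u_i\le n/3+w<k+w$ for some $i$. Add $\min\{u_i,\,k-|D_i|\}$ vertices outside $N[D_i]$ to $D_i$. The resulting set has size at most $k$, and fewer than $w$ vertices lie outside its closed neighbourhood. This contradicts the choice of $S$. ∎

## 3. From connectivity to Hamiltonicity

A *network* is a graph $B$ with all degrees in $\{1,2,3\}$, together with a family of vertex-disjoint paths called *tracks*. Each track has three or six vertices. Edges outside the tracks are *permanent*, and every track vertex must be incident with exactly one permanent edge. The components of the spanning subgraph of permanent edges are called *nodes*.

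A *setting* $s$ activates, on each track $u_1\dots u_k$, either the edges $u_iu_{i+1}$ with $i$ odd or those with $i$ even. Let $B_s$ be the spanning subgraph of permanent and active edges. Let $\kappa(B)$ be the minimum number of components of $B_s$ over all settings.

We define a graph $\Gamma(B)\in\mathcal C_3$. Start with the following disjoint even cycles, called *cells*.

- For each permanent edge $e=uv$, take a 4-cycle $K_{2,2}$ with sides $P(u,e)$ and $P(v,e)$.
- For each track $u_1\dots u_k$, take the cycle $u_1^+\dots u_k^+u_k^-\dots u_1^-$.

A *wire* is a path of length two that joins two cell vertices through a new middle vertex. Add wires at each vertex $u$ of $B$ as follows.

- If $u$ is a track vertex with permanent edge $e$, match $P(u,e)$ to $\{u^+,u^-\}$ by two wires.
- Otherwise, let $e_1,\dots,e_j$ be the edges at $u$. Add $j$ disjoint wires, the $i$-th joining a vertex of $P(u,e_i)$ to a vertex of $P(u,e_{i+1})$, with indices modulo $j$. For $j=1$, the wire joins the two vertices of $P(u,e_1)$.

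The wires partition the vertex set of $\Gamma(B)$. The *fibre* $F_u$ is the set of vertices on the wires at $u$, so $|F_u|\le9$.

**Lemma 4.**

1. For every setting $s$, the graph $\Gamma(B)$ has a 2-factor whose cycles have the vertex sets $\bigcup_{u\in K}F_u$, where $K$ ranges over the components of $B_s$.
2. $\kappa(B)\le1+24\,h(\Gamma(B))$.
3. A track-preserving isomorphism $\varphi:B\to B'$ induces an isomorphism $\Gamma(B)\to\Gamma(B')$ mapping each $F_u$ to $F_{\varphi(u)}$.

Parts 1 and 2 remain true if wires are subdivided further.

*Proof.* The wires, together with one perfect matching of each cell, form a 2-factor. A perfect matching of a track cell contains $u_i^+u_{i+1}^+$ and $u_i^-u_{i+1}^-$ for exactly the indices $i$ of one parity, and its other edges lie inside fibres. So the matchings of the track cells correspond to settings $s$. Each cycle of the 2-factor stays within the fibres over one component of $B_s$.

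(1) Fix $s$, and choose the matchings of the 4-cycle cells to minimise the number of cycles. If the two chosen edges of such a cell lay on different cycles, using its other matching would merge these cycles. So all four vertices of each such cell lie on one cycle. By the definition of the wires, each fibre now lies on one cycle. The fibres at the two ends of an edge of $B_s$ are joined by an edge of the 2-factor. This proves (1).

(2) Put $h=h(\Gamma(B))$. Take a Hamiltonian cycle that uses $h$ added edges, and let $L$ be the set of its other edges. At most $2h$ vertices have degree less than $2$ in $L$. Call a wire *bad* if it contains such a vertex, and call a cell *bad* if it meets a bad wire. There are at most $4h$ bad cells.

A good wire lies in $L$, and each of its ends is incident with exactly one more edge of $L$. So $L$ induces a perfect matching on every good cell. Choose arbitrary perfect matchings on the bad cells. The resulting 2-factor has at least $\kappa(B)$ cycles.

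If $h=0$, it has one cycle. Otherwise $L$ is acyclic, so every cycle of the 2-factor meets a bad cell. A cell meets at most six cycles, so there are at most $24h$ cycles.

(3) Reversing a track preserves its cell. On at most three edges, all cyclic orders have the same consecutive pairs. Hence any two choices of the wires at $u$ differ by exchanging the two vertices within some of the pairs $P(u,e)$. Such exchanges preserve all cells. ∎

## 4. Linear equations and expanders

Asymptotically good quantum LDPC codes were first constructed by Panteleev and Kalachev [PK]. We use the following form of the theorem of Leverrier and Zémor.

**Fact** ([LZ, Theorem 2]). There are constants $w,K_0$ and $\alpha_0\in(0,1)$ with the following property. For every $k\ge1$ one can construct, in deterministic time polynomial in $k$, matrices $M_0,M_1$ over $\mathbb F_2$ with $m_0$ columns, $k\le m_0\le K_0k$, such that:

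- all rows and columns have weight at most $w$;
- $M_1M_0^{\mathsf T}=0$ and $\ker M_1\ne\operatorname{row}M_0$;
- every vector in $(\ker M_1\setminus\operatorname{row}M_0)\cup(\ker M_0\setminus\operatorname{row}M_1)$ has weight greater than $\alpha_0m_0$.

Here $\operatorname{row}$ denotes the row space. The code lengths in [LZ] are a fixed multiple of $|\mathrm{PSL}_2(q^i)|$ for a fixed $q$, so consecutive lengths have bounded ratio. The local codes have constant size and are fixed once, so the construction is deterministic; see [HL, §2.3.2].

**Lemma 5.** There are constants $\alpha\in(0,1)$, $\Delta$ and $K$ such that, for every $k\ge1$, one can explicitly construct a system $Ax=b$ of $m$ equations over $\mathbb F_2$, with $k\le m\le Kk$, having these properties. Every equation has exactly three distinct variables, every variable occurs between $1$ and $\Delta$ times, and:

- **(E1)** every assignment violates at least $\alpha m$ equations;
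- **(E2)** every subsystem of at most $\alpha m$ equations is solvable.

*Proof.* Find $b'\in\ker M_1\setminus\operatorname{row}M_0$ by Gaussian elimination, and consider $M_0^{\mathsf T}x=b'$. Every vector $b'+M_0^{\mathsf T}x$ lies in $\ker M_1\setminus\operatorname{row}M_0$. So every assignment violates more than $\alpha_0m_0$ equations.

An unsolvable subsystem supports a vector $z$ with $M_0z=0$ and $z\cdot b'=1$. Since $b'$ is orthogonal to $\operatorname{row}M_1$, we have $z\notin\operatorname{row}M_1$. So the subsystem has more than $\alpha_0m_0$ equations.

Add a fresh variable twice to each equation. It then reads $x_1+\dots+x_r=\beta$, with $2\le r\le w+2$ and a repeated term. Introduce new variables $s_1,\dots,s_r$, put $s_0=s_r$, and replace the equation by
$$s_0+s_1+x_1=\beta,\qquad s_{i-1}+s_i+x_i=0\quad(2\le i\le r).$$
For given $x$, this group is solvable in $s$ exactly when the original equation holds. Discard unused variables, and take $\alpha=\alpha_0/(w+2)$ and $\Delta=\max\{w,2\}$. ∎

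We also need an explicit graph $X$ on $[m]$, of maximum degree at most $D$, such that
$$|N_X[Z]\setminus Z|\ge\gamma\min\{|Z|,m-|Z|\}\qquad\text{for all }Z\subseteq[m],\tag{1}$$
where $D$ and $\gamma\in(0,1]$ are absolute constants. To obtain one, take the Margulis–Gabber–Galil expander on $\lceil\sqrt m\rceil^2$ vertices [HLW, §8]. Identify its vertices in $m$ nonempty classes of size at most four, and discard loops and repeated edges.

## 5. The network of a linear system

Fix the system from Lemma 5, with $\alpha m\ge2$, and an integer $\ell\ge0$. Let $v(e,i)$ be the $i$-th variable of equation $e$. For a vector of *twists* $\tau\in\mathbb F_2^{[m]\times[3]}$ we build a network $B[\tau]$. For $\beta\in\mathbb F_2^m$, write $B(\beta)$ for the network with $\tau_{e,1}=\beta_e$ and $\tau_{e,2}=\tau_{e,3}=0$.

### 5.1 Construction

A *fork* is a track $u_1u_2u_3$. The node containing $u_2$ is its *tail*, and the nodes containing $u_1$ and $u_3$ are its *heads*. A setting joins the tail to one head.

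A *relay* consists of a track $u_1\dots u_6$, four further vertices $c,g,g',g''$, and the permanent edges
$$cu_3,\quad cu_4,\quad g'u_2,\quad g''u_5,\quad gg',\quad gg''.$$
Its *input* is the pair $(c,g)$. Its *outputs* are $(u_1,g')$ and $(u_6,g'')$. It has a reflection that fixes the input and exchanges the outputs. To *plug* an output $(p,q)$ into a relay is to add the permanent edges $pc$ and $qg$.

**Variables.** Take a permanent path consisting of an end vertex $o$ and one vertex $o_v$ for each variable $v$. For each $v$, add a fork $u_1u_2u_3$, vertices $g_v,g_v'$, and permanent edges $o_vg_v$, $g_vu_2$, $g_vg_v'$. Call $(u_1,g'_v)$ output $0$ of $v$, and $(u_3,g'_v)$ output $1$ of $v$.

Suppose $v$ occurs $r$ times. For each $y\in\mathbb F_2$, plug output $y$ into a chain of $r-1$ relays, in which the second output of each relay is plugged into the next. This leaves $r$ free outputs (just output $y$ itself if $r=1$). Name them $O(e,i,y)$, where $(e,i)$ runs through the occurrences of $v$, in the same order for both values of $y$.

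**Equations.** Let $\mathcal E=\{a\in\mathbb F_2^3:a_1+a_2+a_3=0\}$. For each equation $e$ and each $a\in\mathcal E$, take a permanent path $z^e_{a,0}z^e_{a,1}z^e_{a,2}z^e_{a,3}$. Its node is the *clause node* $(e,a)$.

For each $i\in[3]$ and $y\in\mathbb F_2$, take a relay $R(e,i,y)$. There are two vertices $z^e_{a,i}$ with $a_i=y$. Join one to $u_1$ and the other to $u_6$ of this relay by permanent edges.

Finally, plug $O(e,i,y)$ into $R(e,i,y+\tau_{e,i})$. The relays fed, directly or indirectly, by output $y$ of $v$ form a rooted tree $\mathcal T(v,y)$.

**Routing.** We first define an acyclic digraph $Q$. Its sinks are the clause nodes. Its other vertices, the *routing nodes*, have out-degree two.

- For each $e$, take routing nodes $r(0,e)$, $r'_{e,0}$ and $r'_{e,1}$. The first points to the other two. The node $r'_{e,y}$ points to the two clause nodes $(e,a)$ with $a_1=y$.
- For $1\le j\le\ell$ and $e\in[m]$, take a binary out-tree with a new root $r(j,e)$ whose leaves are the nodes $r(j-1,f)$ with $f\in N_X[e]$. Its non-leaf vertices are new. There are at most $D$ of them, and they form the *block* $(j,e)$.

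Give each routing node a fork, with that node as tail and its two out-neighbours as heads. To realise this in the network, represent a routing node by a permanent path with one vertex for its own fork and one for each incoming arc. Join each fork vertex by a permanent edge to its designated vertex. At a clause node, the designated vertex is $z^e_{a,0}$.

This completes the network. All degrees are at most three, and every track vertex has exactly one permanent edge. Each routing node has $O(1)$ vertices, and $O(m)$ vertices lie outside the blocks. Implied constants never depend on $m$ or $\ell$.

### 5.2 Symmetry

**Lemma 6.** For all $\beta$ and $x$, there is a track-preserving isomorphism $B(\beta)\to B(\beta+Ax)$ fixing $o$.

*Proof.* Reverse the fork of a variable $v$ and exchange its two chains. This adds $1$ to $\tau_{e,i}$ at every occurrence of $v$.

Next, fix $e$ and $a^*\in\mathcal E$, and map
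$$z^e_{a,i}\mapsto z^e_{a+a^*,i},\qquad R(e,i,y)\mapsto R(e,i,y+a^*_i),\qquad r'_{e,y}\mapsto r'_{e,y+a^*_1}.$$
Reflect the relays and reverse the three routing forks of $e$ where needed to preserve their attachments. The path representing $r(0,e)$ stays fixed. This isomorphism adds $a^*$ to $(\tau_{e,1},\tau_{e,2},\tau_{e,3})$.

The maps of the second kind show that only the sums $\sum_i\tau_{e,i}$ matter. A map of the first kind adds a column of $A$ to the vector of these sums. All the maps fix $o$. ∎

### 5.3 Components

There are four kinds of node:

- the *ground*, which is the node containing $o$;
- one *control node* for each relay, containing its vertex $c$;
- the clause nodes;
- the routing nodes.

The ground contains $u_2$ and $u_5$ of every relay, and it is the tail of every variable fork.

Call a relay *on* if $u_1u_2,u_3u_4,u_5u_6$ are active, and *off* otherwise. A relay that is on joins the ground to the nodes containing $u_1$ and $u_6$. A relay that is off joins the ground to its own control node. The fork of $v$ joins the ground to the control node at the root of exactly one tree $\mathcal T(v,x_v)$. In this way every setting defines an assignment $x$.

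Call a control or clause node *grounded* if an active edge joins it to the ground. Apart from edges of routing forks, every active edge between distinct nodes has an end in the ground. If we add the routing nodes one at a time, starting next to the sinks of $Q$, each is attached to exactly one earlier node. Therefore:

**(∗)** *The components not containing the ground correspond bijectively to the ungrounded control and clause nodes.*

A setting is *honest* for $x$ if it defines $x$, all relays in the trees $\mathcal T(v,x_v)$ are on, and all other relays are off. The routing forks may be set arbitrarily.

In an honest setting of $B(\beta)$, every control node is grounded. The clause node $(e,a)$ is ungrounded exactly when
$$a_i=x_{v(e,i)}+\tau_{e,i}+1\qquad(i=1,2,3).\tag{2}$$
The vector defined by (2) lies in $\mathcal E$ exactly when $(Ax)_e\ne\beta_e$. So a satisfied equation has no ungrounded clause node, and a violated equation has exactly one.

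**Lemma 7.** We have $\kappa(B(0))=1$ and $\kappa(B(b))\ge1+\alpha m/\Delta$.

*Proof.* For the first claim, use an honest setting for $x=0$.

For the second, take any setting of $B(b)$, and let $x$ be its assignment. Let $e$ be violated, and let $a$ be given by (2). If $(e,a)$ is ungrounded, charge $e$ to it.

Otherwise $(e,a)$ is grounded by a relay $R(e,i,a_i)$ that is on. By (2), this relay lies in $\mathcal T(v,x_v+1)$, where $v=v(e,i)$. Among the relays of this tree that are on, take one closest to the root. Its control node is ungrounded, and we charge $e$ to that node.

Each node is charged at most $\Delta$ times. Now apply (E1) and (∗). ∎

### 5.4 Routing the components through a prescribed set

**Lemma 8.** There is a constant $C_1$ such that the following holds. If $T$ is a set of at least $C_1m$ nodes in the blocks, then $Q$ contains more than $(1-\alpha/2)m$ vertex-disjoint directed paths from $T$ to $R_0=\{r(0,e):e\in[m]\}$.

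*Proof.* Otherwise, by Menger's theorem, some set $Y$ of at most $(1-\alpha/2)m$ nodes meets every directed path from $T$ to $R_0$. In this proof, also regard $\{r(0,e)\}$ as a block $(0,e)$.

Let $k_j$ be the number of blocks $(j,e)$ that meet $Y$. Let $Z_j$ be the set of $e$ for which some directed path from $r(j,e)$ to $R_0$ avoids $Y$. Put $y_j=m-|Z_j|$, so that $y_0=k_0$.

If $j\ge1$, the block $(j,e)$ avoids $Y$, and $e\in N_X[Z_{j-1}]$, then $e\in Z_j$. By (1),
$$y_j\le y_{j-1}-\gamma\min\{y_{j-1},m-y_{j-1}\}+k_j .$$
In particular $y_j\le k_0+\dots+k_j\le(1-\alpha/2)m$, so $m-y_j\ge\alpha y_j/2$ for all $j$. With $\theta=\alpha\gamma/2$, this gives $y_j\le(1-\theta)y_{j-1}+k_j$. Summing over $j$ yields
$$\sum_jy_j\le m/\theta .$$

If a block $(j,e)$ with $j\ge1$ contains a node of $T$, then it meets $Y$ or $N_X[e]\not\subseteq Z_{j-1}$. Thus at most $m+(D+1)m/\theta$ blocks meet $T$, and
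$$|T|\le D\big(1+(D+1)/\theta\big)m .$$
Any $C_1>D(1+(D+1)/\theta)$ gives a contradiction. ∎

**Lemma 9.** There is a constant $C_2$ such that, for every set $U$ of at least $C_2m$ vertices of $B(b)$, there is a setting in which every component meets $U$.

*Proof.* Let $T$ be the set of nodes in the blocks that meet $U$. These nodes have bounded size, and only $O(m)$ vertices lie outside the blocks. So $|T|\ge C_1m$ if $C_2$ is large.

Take the paths from Lemma 8, and let $I$ be the set of $e$ such that one of them ends at $r(0,e)$. The paths are disjoint, so we can set the routing forks to follow all of them.

Choose $e_0\in I$. The set $([m]\setminus I)\cup\{e_0\}$ has size at most $\alpha m/2+1\le\alpha m$. By (E2), some assignment $x$ satisfies all its equations. Set the variable forks and the relays honestly for $x$. For each violated equation $e$, route $r(0,e)$ to the unique ungrounded clause node of $e$. Set the remaining forks arbitrarily.

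Every violated equation belongs to $I$. By (∗), every component not containing the ground therefore contains a node of $T$. The component of the ground contains $r(0,e_0)$, so it also contains a node of $T$. ∎

## 6. Proof of Theorem 1

Use Lemma 5 to choose $m\ge24\Delta t/\alpha$ with $m=O(t)$. Let $n_\ell$ be the order of $\Gamma(B(\beta))$ when there are $\ell$ levels of blocks. It does not depend on $\beta$. For a constant $C_3$,
$$n_0\le C_3m,\qquad 0<n_{\ell+1}-n_\ell\le C_3m .$$
Choose the absolute constant $C$ so that $Ct\ge(2C_3+9C_2)m$ for all $t$.

Given $n\ge Ct$, take the largest $\ell$ with $n_\ell\le n$. The vertex $o$ has degree one, so there is a single wire at $o$. Subdivide it with $n-n_\ell\le C_3m$ further vertices. Call the resulting graph $G(\beta)$, and put
$$G=G(b),\qquad G^0=G(0).$$
The construction is deterministic and takes polynomial time.

**(a)** By Lemmas 4 and 7, $G^0$ is Hamiltonian and $h(G)\ge\alpha m/(24\Delta)\ge t$.

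**(b)** We prove this whenever $|W|\ge(C_3+9C_2)m$. Such a set meets at least $C_2m$ fibres. By Lemma 9 and Lemma 4(1), $G$ has a 2-factor in which every cycle meets $W$.

On the $i$-th cycle choose a vertex $z_i\in W$ and a neighbour $z_i'$ along that cycle. Delete all the edges $z_iz_i'$. Then add the edges $z_iz'_{i+1}$, with cyclic indices, unless they are already present. This joins the cycles into one Hamiltonian cycle and increases no degree.

**(c)** Let $|S|\le n/3-Ct$, and put $W=V(G)\setminus N[S]$. The $n_\ell/3$ wires are disjoint. If $S$ misses a wire, then the interior of that wire lies in $W$. Hence
$$|W|\ge n_\ell/3-|S|\ge Ct-C_3m/3\ge(C_3+9C_2)m .$$
Apply the modification from (b). Every changed edge has an end in $W$, so the graph induced on $N_G[S]$ is unchanged. No changed edge meets $S$, because each $z_i'$ is a neighbour in $G$ of a vertex outside $N[S]$. Thus $S$ is $3$-extendable.

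**(d)** Changing $\beta_e$ only exchanges the two relays into which $O(e,1,0)$ and $O(e,1,1)$ are plugged. In $G(\beta)$, we can keep all vertices and wires and change only which pairs $P(\cdot,\cdot)$ are joined in the four affected cells. Different equations affect disjoint pairs. So all the graphs $G(\beta)$ have a common vertex set, on which the neighbour set of each vertex depends on at most one coordinate of $\beta$.

Let $x$ be uniformly random. By Lemma 6 and Lemma 4(3), $G(b+Ax)\cong G$ and $G(Ax)\cong G^0$. It therefore suffices to compare random numberings of $G(b+Ax)$ and $G(Ax)$.

Fix the numbering and the coins of the algorithm. The algorithm becomes a decision tree of depth at most $t\le\alpha m$ in the coordinates of $\beta$. For every set $J$ of at most $\alpha m$ coordinates, (E2) gives an assignment $x^J$ with $(Ax^J)|_J=b|_J$. Translating $x$ by $x^J$ shows that $(b+Ax)|_J$ and $(Ax)|_J$ have the same distribution. Each leaf of the tree is therefore reached with the same probability in both cases. ∎

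## 7. Proof of Theorem 3

For the upper bound, $G$ has minimum degree at least two, so it has at least $n$ edges. By Vizing's theorem it has a matching of size at least $n/(d+1)$. This matching extends to a Hamiltonian cycle of the complete graph, so $h(G)\le n-n/(d+1)$.

For the construction, we use a very unbalanced bipartite graph in which small sets expand. We obtain it by combining a spectral expander with a constant-size gadget, in the manner of Tanner codes and [AC]. Put $r=d-2\ge30$.

**The gadget.** Let $q$ be divisible by $r$. We claim that there are five partitions of $[q]$ into parts of size $r$ with the following property: every set of size $y\le q/(1100r^2)$ meets at least $3y$ parts, counted over all five partitions.

Choose the partitions independently and uniformly. For a fixed set of size $y$, reveal the positions of its elements one at a time in each partition. Given the past, an element falls in a part already met with probability at most $yr/(q-y)\le2yr/q$. Failure requires at least $2y$ such events among $5y$ steps. The probability that some set of size $y$ fails is therefore at most
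$$\binom qy\,2^{5y}\Big(\frac{2yr}q\Big)^{2y}\le\Big(\frac{128\,\mathrm e\,r^2y}q\Big)^y\le3^{-y}.$$
These probabilities sum to less than one, which proves the claim. Since $q$ will be a constant, the partitions can be found by exhaustive search.

**The graph.** Take the Ramanujan graphs of [LPS] of a sufficiently large fixed degree $p+1$. Their second largest eigenvalue is at most $2\sqrt p$. Replace each edge by $r$ parallel edges. This gives an explicit infinite family of loopless $q$-regular multigraphs $Y$, with $q=r(p+1)$ and second largest eigenvalue at most
$$\lambda=q/(2200r^2).$$
Write $\nu=|V(Y)|$.

At each vertex of $Y$, apply the five partitions to its $q$ incident edges. Let $L=E(Y)$. Let $R$ be the set of all resulting parts, labelled by their vertex and partition. Let $G$ be the incidence graph between $L$ and $R$.

Vertices of $L$ have degree $10$, and vertices of $R$ have degree $r$. Hence $|R|=10n/(r+10)$ and $n\le\nu q$. A Hamiltonian cycle on $V(G)$ contains at most $2|R|$ edges of $G$, so
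$$h(G)\ge n-2|R|=\Big(1-\frac{20}{d+8}\Big)n .$$

**Expansion.** Put $\delta=\min\{\lambda/(2q^2),\,1/(2d)\}$. We show that every set $Z$ of at most $\delta n$ vertices has at least $3|Z|$ neighbours, where neighbours may lie in $Z$. The graph is bipartite, so we can treat the two sides separately. For $Z\subseteq R$, counting edges gives at least $r|Z|/10\ge3|Z|$ neighbours.

Let $Z\subseteq L$ be nonempty, and let $U$ be the set of ends of its edges in $Y$. Then $|U|\le2\delta n\le\lambda\nu/q$. The eigenvalue bound gives
$$|Z|\le|E(Y[U])|\le\tfrac12\big(q|U|^2/\nu+\lambda|U|\big)\le\lambda|U| .$$
So some vertex $v$ of $Y$ is incident with between $1$ and $2\lambda=q/(1100r^2)$ edges of $Z$. These edges meet at least three times as many parts at $v$. Remove them from $Z$ and repeat. No vertex $v$ is used twice, so $Z$ has at least $3|Z|$ neighbours.

**Local Hamiltonicity.** Let $|S|\le\delta n$. By Hall's theorem, we can assign three neighbours to each $s\in S$ as its *children*, with no vertex assigned twice. In the resulting digraph all in-degrees are at most one, so its directed cycles, including those of length two, are disjoint. Delete one arc from each. What remains is a forest of out-trees in which every vertex of $S$ has at least two children and other vertices have none.

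Work down from the roots. At each $s\in S$, keep one edge to a child if an edge from its parent was kept, and keep two otherwise. Adding single-vertex paths, we obtain a partition of $N[S]$ into paths of $G$ with no end in $S$.

We have $|N[S]|\le(r+1)\delta n\le n/2$, so there are at least as many vertices outside $N[S]$ as there are paths. Arrange the paths and the outside vertices cyclically, with no two paths consecutive, and add the missing edges of this cycle to $G$. Every added edge has an end outside $N[S]$ and no end in $S$. The maximum degree is at most $r+2=d$. Thus $S$ is $d$-extendable. ∎
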